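# A short proof of the characterization of the Anderson metal–insulator transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Germinet and Klein, and Rojas-Molina without ergodicity, showed that under a Wegner estimate three properties are equivalent: an initial length scale estimate, strong dynamical localization, and slow transport. We prove the equivalence from one deterministic doubling inequality and one scalar recursion. The proof also improves the decay to $\exp(-cr/\log r)$ and doubles the minimal transport exponent outside the localized region.

## 1. The theorem

### Setting

Let $H=D^*D+V_\omega$ on $L^2(\mathbb R^d)$, where $D=-i\nabla-A$ with $A$ smooth and nonrandom. This includes the Laplacian and the Landau operator. The potential is a real measurable process, not assumed ergodic, with the following properties.

* **(R)** Almost surely $V=V^++V^-$, where $0\le V^+\in L^1_{\rm loc}$ and $|\langle\psi,V^-\psi\rangle|\le\Theta_1\|\nabla\psi\|^2+\Theta_2\|\psi\|^2$. Here $0\le\Theta_1<1$ and $\Theta_2\ge0$ are nonrandom.
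* **(IAD)** The restrictions of $V$ to two bounded sets at distance greater than $\varrho$ are independent.

We write $|x|$ for the maximum norm and $\langle x\rangle=(1+x\cdot x)^{1/2}$. The open cube of side $L$ centred at $x\in\mathbb Z^d$ is $\Lambda_L(x)$. Its indicator is $\chi_{x,L}$, and $\chi_x=\chi_{x,1}$. The indicator of the belt $\overline\Lambda_{L-1}(x)\setminus\Lambda_{L-3}(x)$ is $\Gamma_{x,L}$.

The Dirichlet or periodic restriction of $H$ to $\Lambda_L(x)$ is $H_{x,L}$, with resolvent $R_{x,L}(z)$. Norms involving a resolvent are read as $\infty$ on the spectrum. We write $P_I=1_I(H)$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

We assume a uniform Wegner estimate, with exponent $s\in(0,1]$, on an open interval $\mathcal J$.

* **(W)** There is a locally bounded $Q_E\ge1$ such that, for $E\in\mathcal J$, $0<\eta\le1$, $L\in2\mathbb N$ and all $x$,
$$\mathbb E\operatorname{tr}1_{(E-\eta,E+\eta)}(H_{x,L})\le Q_E\,\eta^sL^d .$$

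For $L\in6\mathbb N$, the least probability that a box is *$(\theta,E)$-suitable* is
$$\pi_L(\theta,E)=\inf_x\mathbb P\{\|\Gamma_{x,L}R_{x,L}(E)\chi_{x,L/3}\|\le L^{-\theta}\}.$$
For $0\le\mathcal X\in C_c^\infty(\mathbb R)$, transport is measured by
$$M_u(p,\mathcal X,t)=\|\langle X-u\rangle^{p/2}e^{-itH}\mathcal X(H)\chi_u\|_2^2,\qquad
\mathcal M_u(p,\mathcal X,T)=\frac2T\int_0^\infty e^{-2t/T}M_u(p,\mathcal X,t)\,dt .$$

The *strong insulator region* $\Sigma$ is the set of $E\in\mathcal J$ such that $\sup_u\mathbb E\sup_tM_u(p,\mathcal X,t)<\infty$ for all $p\ge0$ and all $\mathcal X$ supported in some fixed neighbourhood of $E$. With $I$ ranging over open intervals, the *transport exponent* is
$$\beta(E)=\sup_{p>0}\ \inf_{I\ni E}\ \sup_{\operatorname{supp}\mathcal X\subset I}\ \liminf_{T\to\infty}\frac{\log_+\sup_u\mathbb E\,\mathcal M_u(p,\mathcal X,T)}{p\log T}.$$
Finally, put $w(r)=r/\log(r+2)$.

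**Theorem.** Assume (R), (IAD) and (W).

**(A) Finite-volume criterion.** For $E\in\mathcal J$ and $\theta>d/s$ there is a scale $\mathcal L_\theta(E)$, depending only on $\theta,d,s,\varrho,\Theta_1,\Theta_2$ and on upper bounds for $|E|$ and $Q_E$, such that the following are equivalent:

1. $\pi_L(\theta,E)>1-841^{-d}$ for one $L>\mathcal L_\theta(E)$;
2. $\limsup_L\pi_L(\theta',E)=1$ for some $\theta'>0$;
3. $\lim_L\pi_L(\theta',E)=1$ for every $\theta'>0$;
4. $E\in\Sigma$.

Thus $\Sigma$ equals the multiscale analysis region in $\mathcal J$, which is defined by condition 1.

**(B) Localization.** Let $I\subset\Sigma$ be a compact interval. There are $C,c>0$ such that, for all $x,y$ and all $E\in I$,
$$\mathbb E\sup_{|f|\le1}\|\chi_xf(H)P_I\chi_y\|_2^2\le Ce^{-cw(|x-y|)},\tag{1}$$
$$\mathbb E\,\|\chi_xP_{(-\infty,E]}\chi_y\|_2^2\le Ce^{-cw(|x-y|)}.\tag{2}$$
Almost surely the spectrum in $I$ is pure point, with eigenvalues of finite multiplicity. Moreover, for $\nu,\epsilon>0$ and $T_y=\langle X-y\rangle^{2\nu}$, any two eigenfunctions $\psi,\psi'$ with a common eigenvalue in $I$ satisfy
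$$\|\chi_x\psi\|\,\|\chi_y\psi'\|\le C_{I,\nu,\epsilon,\omega}\|T_y^{-1}\psi\|\,\|T_y^{-1}\psi'\|\,\big(\langle x\rangle\langle y\rangle\big)^{(d+\epsilon)/2}e^{-cw(|x-y|)}.\tag{3}$$

**(C) Slow transport.** Let $\mathcal X=1$ on an open interval $J\subset\mathcal J$, and let $\alpha\ge0$. Then $J\subset\Sigma$ in each of the following cases.

* *Annealed:* $p>(\alpha+2)\frac ds+d-1$ and
$$\liminf_{T\to\infty}T^{-\alpha}\sup_u\mathbb E\,\mathcal M_u(p,\mathcal X,T)<\infty .$$
* *Quenched:* for some $b>0$, we have $p>(\alpha+2)\max\{\frac ds,\frac{d-1}b\}+d-1$ and
$$\liminf_{T\to\infty}T^{b}\sup_u\mathbb P\{\mathcal M_u(p,\mathcal X,T)>T^\alpha\}=0 .$$

Consequently $\beta=0$ on $\Sigma$, and $\beta\ge s/d$ on $\mathcal J\setminus\Sigma$.

### Previous results

For ergodic operators the characterization is due to Germinet and Klein. Their bootstrap multiscale analysis [GK1] consists of four inductions followed by a generalized eigenfunction expansion. It gives (1) with the rate $e^{-r^\zeta}$ for each $\zeta<1$. The converse, with the bound $\beta\ge1/(2d)$ for $s=1$, is in [GK2]. The counterparts of (2) and (3) are in [GK3].

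Rojas-Molina [RM, Theorems 2.1–2.3] adapted these proofs to non-ergodic operators and added the quenched statement. Her thresholds are $p>(2\alpha+12)d/s$ in the annealed case and $p>(2\alpha+15)d/s$ in the quenched case.

The closest simplifications I know are due to Chulaevsky, for discrete operators. In [C1] he derives dynamical localization from fixed-energy estimates, building on [ETV]. In [C2] he replaces the four inductions by one adaptive scheme with scale-dependent parameters. It gives the rate $\exp(-r^{1-o(1)})$, and it allows $529^{-d}$ in place of $841^{-d}$.

### What is new

The multiscale analysis is replaced by the recursion $a_{k+1}\le\gamma_ka_k^2$. Here $a_k$ is a fractional moment, whose exponent decreases with $k$, of a quantity that measures the decay of local solutions. No configurations of bad boxes are analysed, and no generalized eigenfunction expansion is used.

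The recursion starts from any polynomial decay rate. This reduces the converse (C) to Cauchy–Schwarz in time, with one proof for both regimes. To my knowledge the rate $r/\log r$ under these hypotheses, the thresholds in (C), and the bound $s/d$ in place of $s/(2d)$ are also new.

Some ingredients have older sources. Approaching a resolvent kernel from both ends goes back to Spencer [S]. Fractional moments are due to Aizenman and Molchanov [AM]. Quadratic rescaling inequalities for them appear in [AW, FW], where they rest on averaging over single-site variables. The two-box use of (W) in Section 6 is standard; see [ETV, C1].

Apart from textbook facts, the only imported result is the deterministic trace bound (8).

### Relation to the statements printed in [RM]

The Theorem contains Theorems 2.1–2.3 of [RM] with the exponents used in the proofs there. Two printed exponents differ from those.

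* Theorem 2.1 is printed with $\theta>d$, the value for $s=1$. Section 4 of [RM] uses $\theta>d/s$, as we do. For $0<\theta\le d/s$ our proof gives the same criterion with a possibly smaller constant in place of $841^{-d}$.
* Theorem 2.3 is printed with $b=s/d$, but its proof uses $b=s/2$. Our threshold is below $(2\alpha+5)d/s$ for $b=s/2$ in every dimension, and for $b=s/d$ when $d\le3$. For $b=s/d$ and $d\ge4$ it can exceed the printed threshold.

The Wegner hypothesis is printed in [RM] for all $\eta>0$. Under that stronger hypothesis both printed exponents are covered too; see the final remark.

The closing assertion of Theorems 2.2 and 2.3, that the moment condition then holds for every $p$, is understood for cutoffs supported in the localized region. It follows from (1).

## 2. Three deterministic facts

In Sections 2 and 3, constants depend only on $d,\Theta_1,\Theta_2$ and a bound on the energies. By (R) and the diamagnetic inequality, the quadratic form $\mathfrak h$ of $H$ satisfies
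$$\mathfrak h[\psi]\ge(1-\Theta_1)\|D\psi\|^2-\Theta_2\|\psi\|^2.\tag{4}$$

**Cutoffs.** Let $\phi\in C_c^\infty(\Lambda_L(x))$ be real. Let each of $H',H''$ be either $H$ or its restriction to a box containing $\Lambda_L(x)$. If $\psi\in\mathcal D(H')$, the Leibniz rule in the form shows that $\phi\psi\in\mathcal D(H'')$ and
$$H''\phi\psi=\phi H'\psi+W\psi,\qquad W=-2i\nabla\phi\cdot D-\Delta\phi.\tag{5}$$

For the box $\Lambda_L(x)$ we use a cutoff $0\le\phi\le1$ that equals $1$ on $\Lambda_{L-5/2}(x)$, is supported in $\Lambda_{L-3/2}(x)$, and has derivatives bounded independently of $L$. Then $W\psi$ is supported in the belt, and
$$\|W\psi\|\le C\big(\|\Gamma_{x,L}\psi\|+\|\Gamma_{x,L}(H'-z)\psi\|\big).\tag{6}$$
To see this, take a cutoff $\tilde\phi$ supported in the belt and equal to $1$ near $\operatorname{supp}\nabla\phi$. Then combine (4) with the identity $\mathfrak h[\tilde\phi\psi]=\operatorname{Re}\langle\tilde\phi^2\psi,H'\psi\rangle+\|\psi\nabla\tilde\phi\|^2$.

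**Bernstein polynomials.** Put $B=(H+\Theta_2+1)^{-1}$, so $0\le B\le1$. For bounded $F$ on $[0,1]$ let
$$F_n(t)=\sum_{k=0}^nF(k/n)\binom nkt^k(1-t)^{n-k}.$$
Then
$$\|\chi_SF_n(B)\chi_{S'}\|\le e^{-2n}\sup|F|\qquad\text{if }\operatorname{dist}(S,S')\ge8n.\tag{7}$$

This is the Combes–Thomas argument. Let $v=\frac12\min\{\operatorname{dist}(\cdot,S'),8n\}$. The form of $e^v(H+\Theta_2+1)e^{-v}$ has real part $\mathfrak h+\Theta_2+1-|\nabla v|^2\ge\frac34$, so $\|e^vBe^{-v}\|\le2$. Hence $\|e^vF_n(B)e^{-v}\|\le(2+3)^n\sup|F|$. Since $v=0$ on $S'$, $v=4n$ on $S$, and $5<e^2$, we get (7).

**Trace bound.** Under (R), uniformly in $x$ and $\omega$,
$$\|P_{(-\infty,E]}\chi_x\|_2\le C.\tag{8}$$
See [GK2, Appendix A] and, with a magnetic field, [BGKS, Proposition 2.1].

## 3. The doubling inequality

Call $\psi\in L^2(\Lambda)$ a *solution in the box $\Lambda$* at the real energy $E$ if $\langle\psi,(H-E)\xi\rangle=0$ for all $\xi\in\mathcal D(H)$ with compact support in $\Lambda$. No boundary condition is imposed.

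For $\ell\le L$, let $g_{\ell,L}(x)=g_{\ell,L}(x,E)$ be the least $g\ge0$ such that
$$\|\chi_{x,\ell}\psi\|\le g\,\|\chi_{x,L}\psi\|\qquad\text{for all solutions }\psi\text{ in }\Lambda_L(x).$$
Clearly $g\le1$. Solutions restrict to solutions, so $g_{\ell,L}$ is nondecreasing in $\ell$ and nonincreasing in $L$.

The variable $g_{\ell,L}(x)$ is a measurable function of the potential in $\Lambda=\Lambda_L(x)$ alone. Indeed, let $(f_k)$ be dense in $L^2(\Lambda)$, and let $\phi_j\in C_c^\infty(\Lambda)$ eventually equal $1$ on each compact subset. By (5), the solutions form the orthogonal complement of the countably many measurable vectors $(H_{x,L}-E)\phi_jR_{x,L}(i)f_k$. The projection $\Pi$ onto this complement is measurable by Gram–Schmidt, and $g=\|\chi_{x,\ell}\Pi\|$.

If $R$ is the resolvent at $E$ of a box containing $\Lambda_L(x)$, then $Rf$ is a solution in $\Lambda_L(x)$ whenever $f$ vanishes there. Therefore
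$$\|\chi_{x,\ell}R\chi_S\|\le g_{\ell,L}(x)\,\|\chi_{x,L}R\chi_S\|\qquad\text{if }S\cap\Lambda_L(x)=\emptyset.\tag{9}$$
Conversely, resolvents control $g$.

**Lemma 1.** Let $\ell\le L-3$ and $|z-E|\le1$. Let $H'$ be $H$ or its restriction to a box containing $\Lambda_L(x)$. Then
$$g_{\ell,L}(x,E)\le C\|\Gamma_{x,L}(H'-z)^{-1}\chi_{x,\ell}\|+|z-E|\,\|R_{x,L}(z)\|,$$
where the last term is omitted if $z=E$.

*Proof.* Call the last term $\tau$. Since $g\le1$, we may assume $\tau\le1$ and $z\notin\sigma(H')$. Let $f$ be a unit vector supported in $\Lambda_\ell(x)$, and put $\varphi=(H'-z)^{-1}f$ and $\xi=\phi\varphi$. By (5) and (6),
$$(H-z)\xi=(H_{x,L}-z)\xi=f+W\varphi,\qquad\|W\varphi\|\le\delta:=C\|\Gamma_{x,L}(H'-z)^{-1}\chi_{x,\ell}\|.$$
Hence $|z-E|\,\|\xi\|\le\tau(1+\delta)$, and so $\|(H-E)\xi-f\|\le2\delta+\tau$. A solution $\psi$ in $\Lambda_L(x)$ is orthogonal to $(H-E)\xi$. Thus $|\langle\psi,f\rangle|\le(2\delta+\tau)\|\psi\|$. Take the supremum over $f$. ∎

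**Lemma 2 (doubling).** Let $\ell>2\varrho+4$ be even, and let $L$ be a multiple of $\ell$. For each $x$ there is a nonrandom set $Y\subset\mathbb Z^d$ of $N=2d(2L/\ell)^{d-1}$ points such that, if $E\notin\sigma(H_{x,4L})$,
$$g_{\ell,2L}(x)\le CN\,\|R_{x,4L}(E)\|\,\max_{y\in Y}g_{\ell,L}(x)\,g_{\ell,L}(y).\tag{10}$$
For each $y\in Y$, the variables $g_{\ell,L}(x)$ and $g_{\ell,L}(y)$ are independent.

*Proof.* Divide $(-L,L)$ into intervals of length $\ell$. Let $Y$ consist of the points $y$ such that one coordinate of $y-x$ equals $\pm(L+\ell/2-2)$ and the others are midpoints of these intervals.

The cubes $\Lambda_\ell(y)$ cover the belt of $\Lambda_{2L}(x)$ up to a null set. Each $\Lambda_L(y)$ lies in $\Lambda_{4L}(x)$, at distance at least $\ell/2-2>\varrho$ from $\Lambda_L(x)$. This gives the independence.

Put $R=R_{x,4L}(E)$. Lemma 1 with $z=E$ gives
$$g_{\ell,2L}(x)\le C\sum_{y\in Y}\|\chi_{y,\ell}R\chi_{x,\ell}\|.$$
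Apply (9) at $y$, take adjoints, and apply (9) at $x$:
$$\|\chi_{y,\ell}R\chi_{x,\ell}\|\le g_{\ell,L}(y)\,\|\chi_{x,\ell}R\chi_{y,L}\|\le g_{\ell,L}(y)\,g_{\ell,L}(x)\,\|R\|.\qquad∎$$

## 4. The recursion

For a random variable $Z\ge0$ and $t>0$, write $[Z]_t=(\mathbb EZ^{1/t})^t$. Hölder's inequality reads
$$[ZZ']_{t+t'}\le[Z]_t\,[Z']_{t'}.$$
For $E\in\mathcal J$, even $L$ and $t>0$, we have
$$\mathbb P\{\|R_{x,L}(E)\|>t\}\le Q_EL^dt^{-s},\qquad\big[\|R_{x,L}(E)\|\big]_{2/s}\le(4Q_EL^d)^{1/s}.\tag{11}$$
The first bound follows from (W) for $t\ge1$ and is trivial for $t<1$. The second follows by integrating the first.

**Proposition 3.** Let $E\in\mathcal J$ and $\theta>0$, and let $n$ be an integer with $n\theta>3d/s$. Put
$$K=2d(8n+4)^{d-1},\qquad\varepsilon_n=(2n-1)^{-d}(2K)^{-3/2},$$
and fix $0<\varepsilon<\varepsilon_n$. There is $\ell_0$ with the following property. If
$$\sup_x\mathbb P\{g_{\ell,3\ell}(x,E)>\ell^{-\theta}\}\le\varepsilon$$
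for one even $\ell\ge\ell_0$, then
$$\sup_x\mathbb E\,g_{1,L}(x,E)\le Ce^{-cw(L)}\qquad\text{for all }L\ge1.\tag{G}$$
The constants $C,c>0$ may depend on $\ell$. All of $\ell_0,C,c$ depend on $E$ only through upper bounds for $|E|$ and $Q_E$.

*Proof.* Define $m$ by $\ell^{d/s}=(2K)^{m/2}$, so that $m\to\infty$ as $\ell\to\infty$. Put
$$L_k=2^k(2n+1)\ell,\qquad m_k=m+2k/s,\qquad a_k=\sup_x\,[g_{\ell,L_k}(x)]_{m_k}.$$

*The step.* At scale $L_k$ the set $Y$ of Lemma 2 has $N_k=2^{(k-1)(d-1)}K$ points. Bounding the maximum by a sum inside the expectation and using independence, we get
$$\Big[\max_{y\in Y}g_{\ell,L_k}(x)\,g_{\ell,L_k}(y)\Big]_{m_k}\le N_k^{m_k}a_k^2 .$$
Now (10), (11) and Hölder's inequality give
$$a_{k+1}\le\gamma_ka_k^2,\qquad\gamma_k=CN_k^{1+m_k}L_k^{d/s}\ge1 .$$
Since $\sum_{j\ge0}2^{-j-1}=\sum_{j\ge0}j\,2^{-j-1}=1$, we have $\prod_{j\ge0}N_j^{2^{-j-1}}=K$. Iterating the recursion therefore gives
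$$a_k^{2^{-k}}\le a_0\prod_{j\ge0}\gamma_j^{2^{-j-1}}=C_1K^m\ell^{d/s}a_0=C_1\Big(\tfrac12(2K)^{3/2}\Big)^ma_0.\tag{12}$$
The constant $C_1$ is independent of $\ell$, and it is finite because $\sum_jj^22^{-j}<\infty$.

*The start.* Outside an event of probability at most $(2n-1)^d\varepsilon$, we have $g_{\ell,3\ell}(y)\le\ell^{-\theta}$ for all $y\in x+\ell\mathbb Z^d$ with $|y-x|\le(n-1)\ell$. Summing over the cubes $\Lambda_\ell(y)$, every solution in $\Lambda_{L_0}(x)$ then satisfies
$$\|\chi_{x,(2j-1)\ell}\psi\|^2\le3^d\ell^{-2\theta}\|\chi_{x,(2j+1)\ell}\psi\|^2,\qquad j=1,\dots,n.$$
So $g_{\ell,L_0}(x)\le(3^{d/2}\ell^{-\theta})^n\le\ell^{-3d/s}$ for large $\ell$. Hence
$$a_0^{1/m}\le(2n-1)^d\varepsilon+(2K)^{-3/2}=(2K)^{-3/2}(1+\varepsilon/\varepsilon_n).$$

*Conclusion.* By (12), for large $\ell$ and all $k$,
$$a_k^{2^{-k}}\le C_1\Big(\frac{1+\varepsilon/\varepsilon_n}2\Big)^m\le e^{-1}.$$
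As $g\le1$ and $m_k\ge1$, this gives
$$\mathbb E\,g_{\ell,L_k}(x)\le a_k^{1/m_k}\le\exp\Big(-\frac{2^k}{m+2k/s}\Big).$$
For $L_k\le L<L_{k+1}$ we have $g_{1,L}\le g_{\ell,L_k}$, and (G) follows. ∎

For $n=3$ the binomial theorem gives $2K=4d\cdot28^{d-1}\le30^d-26^d$. Therefore
$$\varepsilon_3>(5\cdot30^{3/2})^{-d}>822^{-d}>841^{-d}.\tag{13}$$

Let $\mathcal G$ be the set of energies in $\mathcal J$ that have a neighbourhood on which (G) holds with uniform constants. This set is open, and (G) holds uniformly on its compact subsets. We shall prove that $\mathcal G=\Sigma$.

**Corollary 4.** Let $E_0\in\mathcal J$ and $\theta>0$. Suppose that, along a sequence of even $\ell\to\infty$, there are $z=z_\ell$ with $\operatorname{Re}z=E_0$ and $|\operatorname{Im}z|\le\ell^{-d/s-\theta}$ such that
$$\sup_x\mathbb P\{\|\Gamma_{x,3\ell}(H'-z)^{-1}\chi_{x,\ell}\|>\ell^{-\theta}\}\to0,$$
where $H'$ is $H$ or $H_{x,3\ell}$. Then $E_0\in\mathcal G$.

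*Proof.* By (11), outside an event of probability $O(\ell^{-s\theta/2})$,
$$\|R_{x,3\ell}(z)\|\le\|R_{x,3\ell}(E_0)\|\le\ell^{d/s+\theta/2}.$$
Let $|E-E_0|\le\ell^{-d/s-\theta}$. With probability tending to $1$, uniformly in $x$ and in these $E$, Lemma 1 gives
$$g_{\ell,3\ell}(x,E)\le C\ell^{-\theta}+2\ell^{-\theta/2}\le\ell^{-\theta/3}.$$
Fix one large $\ell$ and apply Proposition 3, with exponent $\theta/3$, at each of these energies. ∎

## 5. Slow transport

We show that either hypothesis in (C) implies $J\subset\mathcal G$.

Fix $E_0\in J$. Choose $\kappa>d/s$, with also $\kappa\ge(d-1)/b$ in the quenched case, such that
$$3\delta:=p-(\alpha+2)\kappa-(d-1)>0.$$
Let $T\to\infty$ along a sequence realizing the lower limit in (C). Let $\ell$ be the largest even integer with $\ell^\kappa\le T$, and put $z=E_0+2i/T$.

Since $(H-z)^{-1}=i\int_0^\infty e^{izt}e^{-itH}dt$, Cauchy–Schwarz gives
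$$\|\langle X-u\rangle^{p/2}(H-z)^{-1}\mathcal X(H)\chi_u\|^2\le\Big(\int_0^\infty e^{-2t/T}M_u^{1/2}\,dt\Big)^2\le\frac{T^2}4\mathcal M_u .$$

The belt of $\Lambda_{3\ell}(x)$ is tiled by the unit cubes centred in $U=\{u\in\mathbb Z^d:|u-x|=3\ell/2-1\}$. There are $O(\ell^{d-1})$ such points, each at distance at least $\ell-1$ from $\Lambda_\ell(x)$. Hence
$$\|\chi_{x,\ell}(H-z)^{-1}\mathcal X(H)\Gamma_{x,3\ell}\|^2\le CT^2\ell^{-p}\sum_{u\in U}\mathcal M_u.\tag{14}$$

The sum is at most $\ell^{d-1+\delta}T^\alpha$ with probability tending to $1$, uniformly in $x$. In the annealed case this is Markov's inequality. In the quenched case it is the union bound, since $\ell^{d-1}\le T^b$. On this event, the right side of (14) is at most $C\ell^{-2\delta}$.

The remaining part of the resolvent is $(H-z)^{-1}(1-\mathcal X(H))=F(B)$, where
$$F(t)=\frac{t\,\big(1-\mathcal X(t^{-1}-\Theta_2-1)\big)}{1-(z+\Theta_2+1)t},\qquad F(0)=0.$$
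Because $\mathcal X$ has compact support and equals $1$ near $E_0$, the function $F$ is bounded and Lipschitz on $[0,1]$, uniformly in $T\ge1$. The variance of the binomial law then gives $\sup|F-F_n|\le Cn^{-1/2}$. By (7) with $n=\lfloor\ell/10\rfloor$,
$$\|\chi_{x,\ell}F(B)\Gamma_{x,3\ell}\|\le C\ell^{-1/2}.$$

Add the two parts and take adjoints. Corollary 4 applies at $\bar z$, with any $0<\theta<\min\{\delta,\frac12,\kappa-\frac ds\}$. Hence $E_0\in\mathcal G$. ∎

## 6. Localization

We prove (B) for a compact interval $I\subset\mathcal G$.

For $\psi\in\mathcal D(H)$ and $E\notin\sigma(H_{x,L})$, identity (5) gives $\phi\psi=R_{x,L}(E)\big(\phi(H-E)\psi+W\psi\big)$. By (6) and (9), for $L\ge4$,
$$\|\chi_x\psi\|\le C\|R_{x,L}(E)\|\Big(\|\chi_{x,L}(H-E)\psi\|+g_{1,L-3}(x,E)\,\|\chi_{x,L}\psi\|\Big).\tag{15}$$

**Two boxes.** Let $r=|x-y|$ be large and put $L=2\lfloor r/4\rfloor$. Put $h=e^{-c_1w(r)}$, with $c_1>0$ so small that (G) gives $\mathbb E\,g_{1,L-3}\le Ch^3$ for all centres and all energies in $I$.

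Partition $I$ into $O(1/h)$ intervals $I_j$ of length at most $h$, and pick $E_j\in I_j$. Call $I_j$ *good for $x$* if
$$g_{1,L-3}(x,E_j)\le h\quad\text{and}\quad\|R_{x,L}(E_j)\|\le h^{-1/4}.$$
Let $\Omega_{xy}$ be the event that some $I_j$ is good for neither $x$ nor $y$.

By Markov's inequality, the first condition fails for some $j$, at $x$ or at $y$, with probability $O(h)$. Suppose the second fails at both points for the same $j$. Then $H_{x,L}$ has an eigenvalue that lies in a fixed compact neighbourhood of $I$ in $\mathcal J$ and is within $2h^{1/4}$ of $\sigma(H_{y,L})$. By (W), the expected number of eigenvalues of $H_{x,L}$ in that neighbourhood is $O(L^d)$. The two operators are independent, so we may condition on $H_{x,L}$ and apply (W) to $H_{y,L}$ at each of these eigenvalues. This gives
$$\mathbb P(\Omega_{xy})\le Ch+CL^{2d}h^{s/4}.$$

Define $Z_{xy}=h^{1/4}+1_{\Omega_{xy}}$ for large $r$, and $Z_{xy}=1$ otherwise. Then, for some $c_2>0$,
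$$\mathbb EZ_{xy}\le Ce^{-c_2w(r)}.\tag{16}$$

**Proof of (1).** If $I_j$ is good for $x$, then (15) gives $\|\chi_xP_{I_j}\|\le Ch^{3/4}$. The union $G_x$ of these intervals therefore satisfies
$$\|\chi_xP_{G_x}\|^2=\|\chi_xP_{G_x}\chi_x\|\le\sum_{I_j\text{ good for }x}\|\chi_xP_{I_j}\|^2\le Ch^{1/2}.$$
Outside $\Omega_{xy}$ we have $I\setminus G_x\subset G_y$. Splitting $P_I=P_{G_x}+P_{I\setminus G_x}$ there, and using the trivial bound otherwise, we get
$$\sup_{|f|\le1}\|\chi_xf(H)P_I\chi_y\|\le CZ_{xy}.\tag{17}$$
By (8), the operator $S=\chi_xf(H)P_I\chi_y$ has bounded trace norm, so $\|S\|_2^2\le\|S\|_1\|S\|\le C\|S\|$. Now (16) gives (1).

**Proof of (2).** Choose a compact interval $I'\subset\mathcal G$ containing $I$ in its interior. We may assume $E\ge-\Theta_2$, since otherwise the projection vanishes. Then $P_{(-\infty,E]}=F(B)$, where $F=1_{[t_0,1]}$ and $t_0=(E+\Theta_2+1)^{-1}$.

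Hoeffding's inequality gives $|F(t)-F_n(t)|\le e^{-2n(t-t_0)^2}$. Hence, in operator norm and uniformly in $E\in I$,
$$P_{(-\infty,E]}=F_n(B)+f(H)P_{I'}+O(e^{-cn})\qquad\text{with }|f|\le1.$$
For $r\ge9$, take $n=\lfloor(r-1)/8\rfloor$. Apply (7) to the first term, and (16) and (17) for $I'$ to the second. This bounds $\mathbb E\|\chi_xP_{(-\infty,E]}\chi_y\|$ by $Ce^{-cw(r)}$, a bound that is trivial for $r<9$. Pass to the Hilbert–Schmidt norm by (8), as above.

**Proof of (3).** Outside $\Omega_{xy}$, the interval $I_j$ containing the common eigenvalue is good for $x$ or for $y$. In the first case (15) gives $\|\chi_x\psi\|\le Ch^{3/4}\|\chi_{x,L}\psi\|$. In the second it gives the same bound for $\psi'$ at $y$. So in all cases
$$\|\chi_x\psi\|\,\|\chi_y\psi'\|\le CZ_{xy}\,(1+r)^{4\nu}\,\|T_y^{-1}\psi\|\,\|T_y^{-1}\psi'\|.$$
By (16), the sum $\sum_{x,y}\langle y\rangle^{-d-\epsilon}e^{c_2w(|x-y|)/2}Z_{xy}$ has finite expectation. Almost surely, therefore,
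$$Z_{xy}\le C_{\epsilon,\omega}\langle y\rangle^{d+\epsilon}e^{-c_2w(r)/2}\qquad\text{for all }x,y.$$
Since $\langle y\rangle\le C(1+r)\langle x\rangle$, and powers of $1+r$ are absorbed by the exponential, (3) follows.

**The spectrum.** By (8), each $\chi_{0,L}P_I$ is compact. By (1), almost surely $\sum_x\sup_t\|\chi_xe^{-itH}P_I\chi_y\|^2<\infty$ for every $y$. Thus every $\psi\in\operatorname{Ran}(P_I\chi_y)$ satisfies
$$\sup_t\|(1-\chi_{0,L})e^{-itH}\psi\|\to0\qquad(L\to\infty).$$
By the RAGE theorem, these vectors lie in the closed span of the eigenfunctions. They span a dense subspace of $\operatorname{Ran}P_I$, so the spectrum in $I$ is pure point.

Given an eigenvalue $\lambda\in I$, fix an eigenfunction $\psi'$ and a point $y$ with $\chi_y\psi'\ne0$. Then (3) gives $\sum_x\|\chi_xP_{\{\lambda\}}\|<\infty$. So $P_{\{\lambda\}}$ is a norm-convergent sum of compact operators, and it has finite rank. ∎

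## 7. End of the proof

**Parts (B) and (C).** Summing (1) against $\langle x-y\rangle^p$ shows that $\mathcal G\subset\Sigma$. By definition, $\beta=0$ on $\Sigma$.

Suppose $E\in\mathcal J$ and $\beta(E)<\beta'<s/d$. Choose $p$ so large that $p>(\beta'p+2)d/s+d-1$. By the definition of $\beta$, the annealed hypothesis holds with $\alpha=\beta'p$ for some $\mathcal X$ equal to $1$ near $E$. Section 5 gives $E\in\mathcal G$. Hence
$$\mathcal G=\Sigma=\{E\in\mathcal J:\beta(E)=0\}=\{E\in\mathcal J:\beta(E)<s/d\}.$$
Parts (B) and (C) now follow from Sections 6 and 5.

**Part (A).** First, (G) at the single energy $E$ implies condition 3. Indeed, for $L\ge18$, inequality (9) gives
$$\|\Gamma_{x,L}R_{x,L}(E)\chi_{x,L/3}\|\le\|R_{x,L}(E)\|\sum_{|u-x|\le L/6}g_{1,L/2}(u,E).$$
By (11), the first factor is at most $L^{2d/s}$ with probability tending to $1$. By (G), the expectation of the sum decays faster than any power of $L$. Markov's inequality gives condition 3.

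In particular 4 implies 3. Clearly 3 implies 1 and 2. Corollary 4, with $z=E$ and $H'=H_{x,3\ell}$, shows that 2 implies 4.

Finally assume 1, with $L=3\ell$, and fix $\theta_1\in(d/s,\theta)$. By Lemma 1, a suitable box satisfies $g_{\ell,3\ell}(x)\le CL^{-\theta}\le\ell^{-\theta_1}$ once $L$ is large. By (13), Proposition 3 applies with exponent $\theta_1$, $n=3$ and $\varepsilon=841^{-d}$ once $\ell\ge\ell_0$. These two size requirements define $\mathcal L_\theta(E)$. We obtain (G) at $E$, and hence condition 3. ∎

**Remark (the hypotheses exactly as printed in [RM]).** Suppose (W) holds for all $\eta>0$. We claim that this forces $d\le2s$.

Divide a fixed box into $k^d$ equal cubes. In at least half of them, the mean of $V^+$ is at most twice its mean over the box. Rescaled bump functions in those cubes give, by min–max, at least $k^d/2$ eigenvalues below $Ck^2+C_\omega$. So the trace in (W) is at least $c\eta^{d/2}$ for large $\eta$, and Fatou's lemma proves the claim.

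In particular $d\le2$, so (C) covers the printed exponent $b=s/d$ with the printed range of $p$. If $s=1$, then (A) covers $\theta>d$. Otherwise $d=1$ and $s\ge\frac12$. The last paragraph of the proof then works for every $\theta>1$, with $\theta_1\in(1,\theta)$ and $n=6$, because $\varepsilon_6=1/88>1/841$.
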